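\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\route}{route}
\DeclareMathOperator{\cycles}{cycles}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\A}{\mathcal{A}}

\title{Almost-Orthogonal Inner Product Polynomials\\ via Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones and Potechin constructed an almost orthogonal basis for low-degree polynomials in the inner products of Gaussian, spherical, or Boolean random vectors, and expressed its Gram matrix through matchings. We give a short, self-contained proof of their theorem. In each setting, the expected product of two basis polynomials is a matrix entry of an explicit orthogonal projection. The matching formulas can be read off from this projection with no cancellation. Almost orthogonality follows because the projection is a contraction that fixes the terms with distinct edge labels.

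In the Gaussian and spherical settings, the same argument gives almost orthogonality up to degree $o(\sqrt n)$ in dimension $n$. In the Boolean setting, we show that the original inversion formula needs a normalizing factor, and we prove the corrected formula.
\end{abstract}

\section{Introduction}

Computing with functions of a random vector is much easier once the monomials have been replaced by orthogonal polynomials. Three distributions on $\R^n$ have classical replacements:
\begin{enumerate}
\item the standard Gaussian distribution, with the Hermite polynomials;
\item the uniform distribution on $S^{n-1}$, with the harmonic polynomials;
\item the uniform distribution on $\{-1,1\}^n$, with the multilinear monomials.
\end{enumerate}
Jones and Potechin~\cite{JP} found the corresponding replacement for monomials in the inner products of several such vectors.

Let $V$ be a finite set, let $n\ge2$, and draw vectors $d_v$, $v\in V$, independently from one of these distributions. A \emph{graph} will mean a multigraph on $V$ with loops allowed in the Gaussian setting, a loopless multigraph in the spherical setting, and a multiset of nonempty even-sized subsets of $V$ in the Boolean setting. Put
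\[
x_e=\sum_{i=1}^n\prod_{v\in e}d_{v,i},\qquad m_G=\prod_{e\in E(G)}x_e ,
\]
where a loop contains its vertex twice. Thus $x_{uv}=\langle d_u,d_v\rangle$. The \emph{degree} of $G$ is the degree $\sum_v\deg_G(v)$ of $m_G$. We write $G\leftrightarrow H$ if $\deg_G(v)=\deg_H(v)$ for every $v$, and call the classes of this relation \emph{blocks}. The main results of~\cite{JP} can be collected as follows.

\begin{theorem}\label{thm:main}
The following hold in all three settings.
\begin{enumerate}
\item[(i)] For each $G$, exactly one function $p_G$ differs from $m_G$ by a linear combination of monomials $m_K$ of lower degree and is orthogonal to all such $m_K$. It is given by the routing formula \eqref{eq:g-route}, \eqref{eq:s-route} or \eqref{eq:b-route}. The $p_G$ with $|E(G)|\le n$ are a basis for the span of the $m_G$ with $|E(G)|\le n$.
\item[(ii)] $\E[p_Gp_H]=0$ unless $G\leftrightarrow H$, in which case it is the sum over matchings in \eqref{eq:g-ip}, \eqref{eq:s-ip} or \eqref{eq:b-ip}. It is non-negative in the Gaussian and Boolean settings, and can be negative in the spherical setting.
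\item[(iii)] For graphs of degree $o(\log n/\log\log n)$, the Gram matrix of the normalized $p_G$ is within $o(1)$ of the identity in operator norm, and the inversion formula of Lemma~\ref{lem:inversion} holds.
\end{enumerate}
\end{theorem}

In the Gaussian and spherical settings, Lemma~\ref{lem:inversion} is the inversion formula of~\cite{JP}. In the Boolean setting it has an extra normalizing factor, without which it is false (Remark~\ref{rem:counter}).

Our proof shortens the original in three places.
\begin{enumerate}
\item In~\cite{JP}, the Gaussian and spherical inner products are found by expanding into monomials, computing the moments $\E[m_G]$, and evaluating alternating sums, which on the sphere takes an umbral binomial identity. Here no such moments or sums arise.
\item In~\cite{JP}, almost orthogonality is deduced from the three inner product formulas, with an additional re-matching argument on the sphere. Here it uses none of these formulas, and it has a larger range.
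\item The negative example is computed in~\cite{JP} by a long enumeration of paths in $K_5$. Here it is a sum of six terms.
\end{enumerate}
We do not address the planarity conjecture of~\cite{JP} or the partial results toward it.

\subsection{Outline}

The rest of the introduction reduces the construction to an identity for a single vector and discusses earlier work. Sections~\ref{sec:gauss}, \ref{sec:sphere} and~\ref{sec:bool} verify this identity in the three settings and read off the formulas. Section~\ref{sec:inv} proves almost orthogonality and inversion. Appendix~\ref{app:k5} computes the negative example.

\subsection{Constructing the polynomials}

The \emph{Fischer inner product} of two real polynomials is $[f,g]=(f(\partial)g)(0)$, and $\|f\|$ denotes the associated norm. Distinct monomials are orthogonal, and multiplication by $f$ is adjoint to $f(\partial)$. For a word $a\in[n]^k$, put $z_a=z_{a_1}\cdots z_{a_k}$. Then
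\begin{equation}\label{eq:count}
[z_a,z_b]=\#\{\text{label-preserving bijections from the positions of $a$ to those of $b$}\}.
\end{equation}

Let $z$ be one of our random vectors. In each setting we will give a number $\kappa_k>0$ and two linear maps $\Pi,P$ defined on the homogeneous polynomials $f(z)$ of degree $k$. The map $P$ is an orthogonal projection of this space for the Fischer inner product. The difference $\Pi f-f$ agrees almost surely with a polynomial of degree less than $k$. The two maps are related by
\begin{equation}\label{eq:local}
\E[(\Pi f)\,g]=[Pf,g]/\kappa_k\qquad\text{for homogeneous $g$ of degree at most $k$.}
\end{equation}
In particular, $\Pi f$ is orthogonal to every polynomial of degree less than $k$.

For a polynomial that is homogeneous in each vector $d_v$, we apply $\Pi$ or $P$ to every vector separately and keep the same notation. Then $P$ is still an orthogonal projection. We define
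\[
p_G=\Pi m_G .
\]

\begin{proposition}\label{prop:generic}
The polynomial $p_G$ is orthogonal to all polynomials of lower degree. If $\deg_G(u)\ne\deg_H(u)$, then $\E_{d_u}[p_Gp_H]=0$. If $F$ and $F'$ are both homogeneous of degree $k_v$ in each $d_v$, then
\begin{equation}\label{eq:global}
\E[\Pi F\cdot\Pi F']=[PF,F']/\kappa,\qquad\text{where }\kappa=\prod_v\kappa_{k_v}.
\end{equation}
\end{proposition}

\begin{proof}
A monomial of lower degree than $m_G$ has lower degree in some $d_u$, so the first claim follows by applying \eqref{eq:local} to $d_u$. So does the second, after exchanging $G$ and $H$ if necessary. For a single vector, \eqref{eq:local} gives $\E[\Pi f\cdot\Pi g]=\E[(\Pi f)g]=[Pf,g]/\kappa_k$ when $f,g$ have degree $k$. When $F,F'$ are monomials, both sides of \eqref{eq:global} factor over the vertices. The general case follows by linearity.
\end{proof}

\subsection{Related work}

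The polynomials, the routing and matching formulas, and the $K_5$ example are due to Jones and Potechin~\cite{JP}, and we know of no other proof of their full theorem. Our definition of $p_G$ is their generic construction. Our derivations of the Gaussian routing formula and of the two Boolean formulas are essentially theirs, and are included for completeness.

The Fischer inner product and the projection onto harmonic polynomials are classical; see~\cite[Chapter 5]{ABR} and~\cite[Chapter 1]{DX}. Kunisky~\cite{Kun} used projections for this inner product to construct sum-of-squares pseudomoments. Expansions in spherical harmonics of several vectors appear in recent work on random geometric graphs~\cite{DMSWX,HJLL}.

The matrix $n^{\cycles}$ indexed by pairs of perfect matchings is the Gram matrix of orthogonal Weingarten calculus. Its spectrum is known~\cite{CM,ZJ}, and the Gaussian case of Lemma~\ref{lem:sandwich}(a) could be deduced from it. Our upper bound uses instead the row-sum argument that Harrow~\cite{Har} gives for permutations. Comparing a sum over all labelings with the sum over injective ones is also a standard device; see~\cite[Appendix A]{CHH}. Kunisky, Moore and Wein~\cite{KMW} used injective labelings and Weingarten calculus to build a near-orthogonal basis for the invariants of a tensor, up to degree of order $\sqrt n$. Almost orthonormal bases, and projections onto exactly orthonormal families, are used for low-degree lower bounds in~\cite{CGGV,CV}. Our contribution is to combine these tools through \eqref{eq:global}, which places the three settings in one inner product space.

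\section{The Basis in the Gaussian Setting}\label{sec:gauss}

Let $\Delta$ be the Laplacian and put $L_j=(\Delta/2)^j/j!$. By the product rule, $\Delta/2$ acts on $z_a$ by deleting two positions with equal labels in all possible ways. Hence
\begin{equation}\label{eq:L}
L_jz_a=\sum_M\ \prod_{i\text{ unmatched by }M}z_{a_i},
\end{equation}
where $M$ ranges over the sets of $j$ disjoint pairs of positions such that $a$ is constant on each pair. Take
\[
\Pi=e^{-\Delta/2}=\sum_j(-1)^jL_j,\qquad P=\mathrm{Id},\qquad\kappa_k=1 .
\]

\begin{lemma}\label{lem:gauss}
Identity \eqref{eq:local} holds in the Gaussian setting.
\end{lemma}

\begin{proof}
The map $\Pi$ sends $z^\alpha$ to the Hermite polynomial $h_\alpha$, which satisfies $h_\alpha\varphi=(-\partial)^\alpha\varphi$ for the Gaussian density $\varphi$. Integration by parts gives $\E[(\Pi f)g]=\E[f(\partial)g]$. When $\deg g\le k$, the polynomial $f(\partial)g$ is the constant $[f,g]$.
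\end{proof}

\begin{definition}
A \emph{half-edge} is an incidence of an edge with a vertex. Let $\M(G)$ be the set of collections $M=(M_v)$, where $M_v$ is a partial matching of the half-edges at $v$, and put $|M|=\sum_v|M_v|$. Joining the matched half-edges arranges $E(G)$ into paths and closed cycles. Let $\cycles(M)$ count the closed cycles, and let $\route(M)$ be the graph with one edge between the ends of each path.

Let $\PM(G)\subseteq\M(G)$ consist of the collections of perfect matchings. Write $G\cup H$ for the edge-disjoint union, and let $\PM(G,H)\subseteq\PM(G\cup H)$ consist of the collections in which every pair joins $G$ to $H$.
\end{definition}

Expanding each $x_e$ writes $m_G$ as a sum over labelings $\sigma:E(G)\to[n]$. The term of $\sigma$ has a factor $d_{v,\sigma(e)}$ for each half-edge of $e$ at $v$. Suppose we keep only the labelings that are constant on the pairs of $M$, and delete the factors of the matched half-edges. Each path and each cycle then carries one free label, so the sum becomes $n^{\cycles(M)}m_{\route(M)}$. We call this the \emph{routing rule}.

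\begin{lemma}
In the Gaussian setting,
\begin{align}
p_G&=\sum_{M\in\M(G)}(-1)^{|M|}\,n^{\cycles(M)}\,m_{\route(M)},\label{eq:g-route}\\
\E[p_Gp_H]&=\sum_{M\in\PM(G,H)}n^{\cycles(M)}\qquad(G\leftrightarrow H).\label{eq:g-ip}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:g-route}, apply \eqref{eq:L} at every vertex and use the routing rule. By \eqref{eq:global}, $\E[p_Gp_H]=[m_G,m_H]$. Applying \eqref{eq:count} at every vertex and using the routing rule on $G\cup H$ gives \eqref{eq:g-ip}.
\end{proof}

\section{The Basis in the Spherical Setting}\label{sec:sphere}

For $f$ homogeneous of degree $k$, take
\[
\Pi f=Pf=\sum_{0\le j\le k/2}(-1)^jw_{k,j}\,|z|^{2j}L_jf,\qquad
w_{k,j}=\prod_{i=1}^j\frac1{n+2k-2-2i},
\]
and $\kappa_k=n(n+2)\cdots(n+2k-2)$. On the sphere, $\Pi f-f$ agrees with a polynomial of lower degree.

\begin{lemma}
The map $P$ is the orthogonal projection onto the harmonic polynomials of degree $k$, and \eqref{eq:local} holds in the spherical setting.
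\end{lemma}

\begin{proof}
For $q$ homogeneous of degree $k-2j$, differentiation gives
\[
\Delta(|z|^{2j}q)=2j(n+2k-2-2j)\,|z|^{2j-2}q+|z|^{2j}\Delta q .
\]
Since $\Delta L_{j-1}=2jL_j$, the coefficient of $|z|^{2j-2}L_jf$ in $\Delta Pf$ is
\[
(-1)^j\,2j\,\bigl((n+2k-2-2j)w_{k,j}-w_{k,j-1}\bigr)=0 .
\]
So $Pf$ is harmonic. Also $f-Pf$ is a multiple of $|z|^2$, and $[|z|^2q,h]=[q,\Delta h]=0$ for harmonic $h$. This proves the first claim.

Since $Pf$ is harmonic, it is fixed by $e^{-\Delta/2}$. Lemma~\ref{lem:gauss} therefore gives $\E[Pf(Z)g(Z)]=[Pf,g]$ for a standard Gaussian $Z$. Write $Z=|Z|z$, with $z$ uniform on the sphere and independent of $|Z|$. The left side becomes $\E[|Z|^{k+\deg g}]\,\E[Pf(z)g(z)]$. Now \eqref{eq:local} follows, because $[Pf,g]=0$ if $\deg g<k$, and $\E|Z|^{2k}=\kappa_k$.
\end{proof}

On the sphere, $\Pi$ differs from its Gaussian version only by the weights $w_{k,j}$. Writing $k_v=\deg_G(v)$, we obtain from \eqref{eq:L} and the routing rule that
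\begin{equation}\label{eq:s-route}
p_G=\sum_{M\in\M(G)}(-1)^{|M|}\,n^{\cycles(M)}\,m_{\route(M)}\prod_vw_{k_v,|M_v|}.
\end{equation}
Any loops in $\route(M)$ are dropped, since $x_{vv}=1$.

\subsection{Inner product}

For $M\in\PM(G\cup H)$, let $g_v=g_v(M)$ be the number of pairs of $M_v$ with both half-edges in $G$.

\begin{lemma}
In the spherical setting, if $G\leftrightarrow H$ have degrees $(k_v)$, then
\begin{equation}\label{eq:s-ip}
\E[p_Gp_H]=\frac1\kappa\sum_{M\in\PM(G\cup H)}n^{\cycles(M)}\prod_v(-2)^{g_v}\,g_v!\;w_{k_v,g_v}.
\end{equation}
\end{lemma}

\begin{proof}
The adjoint of multiplication by $|z|^{2j}$ is $\Delta^j=2^jj!\,L_j$. So for words $a,b$ of length $k$,
\[
[Pz_a,z_b]=\sum_j(-2)^j\,j!\;w_{k,j}\,[L_jz_a,L_jz_b].
\]
By \eqref{eq:L} and \eqref{eq:count}, the last bracket counts the label-preserving perfect matchings of the $2k$ positions with $j$ pairs inside $a$, $j$ pairs inside $b$, and all other pairs across. Apply this at every vertex in \eqref{eq:global} and use the routing rule.
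\end{proof}

If $G$ and $H$ are complementary $5$-cycles in $K_5$, then \eqref{eq:s-ip} evaluates to
\begin{equation}\label{eq:k5}
\E[p_Gp_H]=-\frac{8(n-1)(n-2)(n-4)}{n^8(n+2)^4},
\end{equation}
which is negative for $n\ge5$. The calculation is in Appendix~\ref{app:k5}.

\section{The Basis in the Boolean Setting}\label{sec:bool}

Let $\Pi=P$ delete every monomial that is not multilinear, and let $\kappa_k=1$. On the cube, each deleted monomial equals a multilinear monomial of lower degree. The multilinear monomials are orthonormal both for the expectation and for the Fischer inner product. Hence $\Pi$ and $P$ have the required properties, including \eqref{eq:local}.

Call a partition of $E(G)$ \emph{proper} if no part contains two intersecting edges. A labeling is proper if its partition into level sets is proper. Then $p_G$ is the sum of the terms of $m_G$ with proper labelings.

\begin{definition}
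For a partition $M$ of $E(G)$, replace each part by the set of vertices that it covers an odd number of times. Let $\cycles(M)$ count the resulting empty sets, and let $\route(M)$ consist of the nonempty ones. Let $\Lambda_G$ consist of the improper partitions and the partition $\hat0$ into singletons. Order it by refinement and let $\mu$ be its M\"obius function.

A partition of $E(G\cup H)$ is a \emph{simple matching} if, within each part, every vertex lies either in no edge or in exactly one edge of $G$ and one edge of $H$.
\end{definition}

\begin{lemma}
In the Boolean setting, with $n^{\underline j}=n(n-1)\cdots(n-j+1)$,
\begin{align}
p_G&=\sum_{M\in\Lambda_G}\mu(\hat0,M)\,n^{\cycles(M)}\,m_{\route(M)},\label{eq:b-route}\\
\E[p_Gp_H]&=\sum_{\text{simple matchings }M}n^{\underline{\cycles(M)}}.\label{eq:b-ip}
\end{align}
\end{lemma}

\begin{proof}
Since $d_{v,i}^2=1$, the terms of $m_G$ whose labelings are constant on the parts of $M$ sum to $n^{\cycles(M)}m_{\route(M)}$. So on the right of \eqref{eq:b-route}, a labeling with level sets $K$ has coefficient $\sum_{M\in\Lambda_G,\,M\le K}\mu(\hat0,M)$. If $K$ is proper, only $M=\hat0$ occurs and the coefficient is $1$. Otherwise $K\in\Lambda_G\setminus\{\hat0\}$, and the coefficient is $0$ by the definition of $\mu$.

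Next, $\E[p_Gp_H]$ counts the pairs of proper labelings of $G$ and $H$ with the same monomial. These are the labelings of $G\cup H$ whose level sets form a simple matching $M$. Such an $M$ has $\cycles(M)$ parts, and these receive distinct labels.
\end{proof}

\begin{lemma}\label{lem:b-basis}
Each of the families $\{m_G:|E(G)|\le n\}$ and $\{p_G:|E(G)|\le n\}$ is a basis for the functions invariant under simultaneous permutations and sign changes of the coordinates.
\end{lemma}

\begin{proof}
A multilinear monomial assigns a subset of $V$ to each coordinate, and is invariant under sign changes exactly when all these subsets are even. Its orbit under permutations is described by the nonempty subsets, which form a graph $G$ with at most $n$ edges. The orbit sums $r_G$ are thus a basis. In both $m_G$ and $p_G$, the injective labelings contribute a positive multiple of $r_G$. The other labelings use fewer than $|E(G)|$ coordinates, so they contribute a combination of the $r_K$ with fewer edges. Both changes of basis are therefore triangular.
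\end{proof}

\begin{remark}
The basis lemma in Section~4 of~\cite{JP} admits every graph with a proper labeling, but that family is too large. For $n=2$ we have $x_{12}x_{34}x_{56}=x_{12}x_{3456}+x_{34}x_{1256}+x_{56}x_{1234}-2x_{123456}$.
\end{remark}

\section{Approximate Orthogonality and the Inversion Formula}\label{sec:inv}

Fix a block with degrees $(k_v)$ and total degree $2\ell$. Let $X=\{(v,i):1\le i\le k_v\}$ be the set of half-edges, and let $\Gamma=\prod_vS_{k_v}$ permute the half-edges at each vertex. A graph in the block is described by a partition $\alpha$ of $X$ into $|\alpha|\le\ell$ edges. Let $\A$ be the set of all these partitions, so that the graphs are the $\Gamma$-orbits on $\A$. Let $s_G$ be the order of the stabilizer of a partition describing $G$, and put
\[
N_G=s_G\,n^{|E(G)|}/\kappa .
\]
The next lemma says that the $p_G$ behave like orthogonal vectors of squared length $N_G$.

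\begin{lemma}\label{lem:sandwich}
Let $f=\sum_Gc_Gp_G$, where $G$ ranges over the block and the $c_G$ are not all zero. Put $\rho=\E[f^2]\big/\sum_Gc_G^2N_G$.
\begin{enumerate}
\item[(a)] In the Gaussian and spherical settings,
\[
\prod_{j=0}^{\ell-1}\Bigl(1-\frac jn\Bigr)\le\rho\le\prod_{j=0}^{\ell-1}\Bigl(1+\frac{2j}n\Bigr).
\]
\item[(b)] In the Boolean setting, $|\sqrt\rho-1|\le\delta+\sqrt{\delta|\A|}$, where $\delta=\ell^2/(2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To a function $u:[n]^X\to\R$, associate the polynomial
\[
F_u=\sum_{a\in[n]^X}u(a)\prod_{(v,i)\in X}d_{v,a(v,i)} .
\]
Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm of such functions. By \eqref{eq:count}, $[F_u,F_{u'}]=|\Gamma|\langle u,u'\rangle$ whenever $u,u'$ are $\Gamma$-invariant.

Let $T_\alpha$ be the indicator of the labelings that are constant on each part of $\alpha$. Let $I_\alpha$ be the indicator of those that also give distinct labels to distinct parts. If $\alpha$ describes $G$, then $F_{T_\alpha}=m_G$. We spread $c_G$ evenly over its orbit by setting $c_\alpha=c_Gs_G/|\Gamma|$, and put
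\[
t=\sum_\alpha c_\alpha T_\alpha,\qquad r=\sum_\alpha c_\alpha I_\alpha,\qquad C=\sum_\alpha c_\alpha^2n^{|\alpha|}.
\]
Then $t$ and $r$ are $\Gamma$-invariant, $f=\Pi F_t$, and $|\Gamma|C=\kappa\sum_Gc_G^2N_G$. So \eqref{eq:global} gives
\[
\rho=\frac{\|PF_t\|^2}{|\Gamma|\,C}.
\]
We use two facts about $r$. First, the $I_\alpha$ have disjoint supports, so $|r|^2=\sum_\alpha c_\alpha^2n^{\underline{|\alpha|}}$. Second, $PF_r=F_r$. This is trivial in the Gaussian setting. In the other two there are no loops, so $F_r$ is multilinear, and hence also harmonic in each vector.

(a) Every $\alpha$ is a perfect matching of $X$. The function $r$ equals $t$ on labelings with $\ell$ distinct values and vanishes elsewhere, so $\langle r,t\rangle=|r|^2$. Hence $\|F_r\|^2=[F_r,F_t]=[F_r,PF_t]$, and
\[
\|F_r\|\le\|PF_t\|\le\|F_t\| .
\]
That is, $|r|^2/C\le\rho\le|t|^2/C$. The left side is $n^{\underline\ell}/n^\ell$, as required. For the right side, $2c_\alpha c_\beta\le c_\alpha^2+c_\beta^2$ gives
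\[
|t|^2\le\sum_\alpha c_\alpha^2\sum_\beta\langle T_\alpha,T_\beta\rangle,
\]
where we may let $\beta$ range over all perfect matchings of $X$. Now $\langle T_\alpha,T_\beta\rangle$ is $n$ raised to the number of cycles of $\alpha\cup\beta$. A fixed pair of $\alpha$ either belongs to $\beta$, giving a factor $n$, or is spliced in one of $2(\ell-1)$ ways into a matching of the other points, creating no cycle. By induction, the inner sum is $n(n+2)\cdots(n+2\ell-2)$.

(b) A union bound over pairs of parts gives $|T_\alpha-I_\alpha|^2=n^{|\alpha|}-n^{\underline{|\alpha|}}\le\delta n^{|\alpha|}$. Hence $(1-\delta)C\le|r|^2\le C$, and $|t-r|^2\le\delta|\A|C$ by the triangle and Cauchy--Schwarz inequalities. The claim follows from
\[
\bigl|\,\|PF_t\|-\|F_r\|\,\bigr|\le\|P(F_t-F_r)\|\le|\Gamma|^{1/2}\,|t-r|.\qedhere
\]
\end{proof}

Suppose now that $\ell=o(\log n/\log\log n)$. This is the hypothesis of~\cite{JP}, where it is imposed on $|E(G)|$ with $V$ fixed. Then $|\A|$ and $|\Gamma|$ are at most $(2\ell)^{2\ell}=n^{o(1)}$. So $\rho=1+O(\varepsilon)$, where $\varepsilon=n^{-1+o(1)}$ in the Gaussian and spherical settings and $\varepsilon=n^{-1/2+o(1)}$ in the Boolean setting. Put $\nu_G=\E[p_G^2]^{1/2}$, and let $R$ be the Gram matrix of the $p_G/\nu_G$ in the block. Applying the estimate first to $f=p_G$ and then to all $f$ gives
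\begin{equation}\label{eq:R}
\nu_G^2=(1+O(\varepsilon))N_G,\qquad\|R-\mathrm{Id}\|_{\mathrm{op}}=O(\varepsilon).
\end{equation}

\begin{lemma}\label{lem:inversion}
Let real numbers $\widehat f(G)$ be given, vanishing except on finitely many graphs of degree $o(\log n/\log\log n)$. For large $n$, there is a unique function $f$ in the span of the $p_G$ with $\E[fp_G]=\widehat f(G)$ for all $G$. Summing over the blocks that meet the support of $\widehat f$,
\[
f=\sum_H\bigl(\widehat f(H)+\eta_H\bigr)\frac{p_H}{\E[p_H^2]},\qquad
|\eta_H|\le\varepsilon\, n^{o(1)}\max_{G\leftrightarrow H}n^{(|E(H)|-|E(G)|)/2}\,|\widehat f(G)| .
\]
In the Gaussian and spherical settings, $G\leftrightarrow H$ forces $|E(G)|=|E(H)|$, and therefore $|\eta_H|\le n^{-1+o(1)}\max_{G\leftrightarrow H}|\widehat f(G)|$.
\end{lemma}

\begin{proof}
The difference of two solutions is orthogonal to itself, which gives uniqueness. Distinct blocks are orthogonal, so we may solve within one block. For $f=\sum_Hy_Hp_H/\nu_H$, the equations read $(Ry)_G=\widehat f(G)/\nu_G$. By \eqref{eq:R}, $R$ is invertible and every entry of $R^{-1}-\mathrm{Id}$ is $O(\varepsilon)$. Thus
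\[
|\eta_H|=|\nu_Hy_H-\widehat f(H)|\le O(\varepsilon)\sum_{G\leftrightarrow H}\frac{\nu_H}{\nu_G}\,|\widehat f(G)| .
\]
There are $n^{o(1)}$ terms, and $\nu_H/\nu_G=n^{(|E(H)|-|E(G)|)/2+o(1)}$ by \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each routing formula writes $p_G-m_G$ in terms of graphs with lower degree and fewer edges. This gives the equality of spans in (i). Together with Proposition~\ref{prop:generic}, it also shows that $p_G$ is $m_G$ minus its orthogonal projection onto the span of the lower-degree $m_K$, which gives existence and uniqueness. Linear independence follows from the orthogonality of distinct blocks and Lemma~\ref{lem:sandwich}(a), whose lower bound is positive for $\ell\le n$, or from Lemma~\ref{lem:b-basis} in the Boolean setting. Part (ii) is Proposition~\ref{prop:generic} with \eqref{eq:g-ip}, \eqref{eq:s-ip}, \eqref{eq:k5} and \eqref{eq:b-ip}. Part (iii) is \eqref{eq:R} and Lemma~\ref{lem:inversion}.
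\end{proof}

\begin{remark}\label{rem:counter}
Section~5 of~\cite{JP} asserts $|\eta_H|\le o(1)\max_{G\leftrightarrow H}|\widehat f(G)|$ in the Boolean setting too. This fails because a Boolean block can contain graphs with different numbers of edges. The block with four vertices of degree one has the polynomials $x_{1234}$, $x_{12}x_{34}$, $x_{13}x_{24}$ and $x_{14}x_{23}$. The function $f=x_{1234}/n$ has inner product $1$ with each of them. Yet its coefficient on $p_H=x_{12}x_{34}$ is zero, so $\eta_H=-1$.
\end{remark}

\begin{remark}
Jones and Potechin suggested that their degree restriction could be relaxed to a power of $n$. In the Gaussian and spherical settings, Lemma~\ref{lem:sandwich}(a) confirms this for the operator norm: $\|R-\mathrm{Id}\|_{\mathrm{op}}=O(\ell^2/n)$ for $\ell\le\sqrt n$, whatever the size of $V$. Both bounds in (a) are attained when every $k_v=1$, the upper by $\sum_Gp_G$ and the lower by $\det(x_{i,\ell+j})_{i,j\le\ell}$.
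\end{remark}

\appendix
\section{The \texorpdfstring{$K_5$}{K5} inner product in the spherical setting}\label{app:k5}

Let $G$ be the cycle $12345$ and $H$ the cycle $13524$. Each vertex has three matchings in \eqref{eq:s-ip}. Two of them join $G$ to $H$ and have weight $1$. The third has weight $-2/n$, and its effect is to remove the vertex from both cycles. Therefore
\begin{equation}\label{eq:six}
n^5(n+2)^5\,\E[p_Gp_H]=\sum_{j=0}^5\binom5j\Bigl(-\frac2n\Bigr)^jW_{5-j},
\end{equation}
where $W_0=n^2$ and, for $q\ge1$, $W_q$ is the Gaussian sum \eqref{eq:g-ip} for the two cycles on the $q$ remaining vertices. As we now see, it depends only on $q$.

For $1\le q\le3$ the two cycles coincide. Call a vertex a \emph{turn} if each half-edge there is matched with its own copy. A collection with $i\ge1$ turns has $i$ cycles. The collection with no turns has one cycle for odd $q$ and two for even $q$. Thus
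\[
W_1=2n,\qquad W_2=2n^2+2n,\qquad W_3=n^3+3n^2+4n .
\]

For $q=4$, by rotation the cycles are $1234$ and $1324$, which share the edges $23$ and $14$. The four choices at vertices $2,3$ pair the other edges as $\{12,24\},\{13,34\}$ with total weight $n+2$, or as $\{12,34\},\{13,24\}$ with weight $1$. The choices at vertices $1,4$ pair them as $\{12,13\},\{24,34\}$ with total weight $n+2$, or as $\{12,34\},\{13,24\}$ with weight $1$. Equal pairings form two cycles and unequal pairings form one, so
\[
W_4=n\bigl((n+2)^2+2(n+2)\bigr)+n^2=n^3+7n^2+8n .
\]

For $q=5$, each cycle of a collection alternates between $G$ and $H$ and has even length at least $4$. So each of the $32$ collections has either one cycle or two, of lengths $4$ and $6$. There are five alternating $4$-cycles, one through each pair of disjoint edges of $G$. Each fixes the matchings at its four vertices and leaves two choices at the fifth. Hence $W_5=10n^2+22n$.

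Substituting, the right side of \eqref{eq:six} equals
\[
-8n+40-\frac{160}{n^2}+\frac{128}{n^3}=-\frac{8(n-1)(n-2)(n-4)(n+2)}{n^3},
\]
which proves \eqref{eq:k5}.

\end{document}
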